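\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\Sop}{\mathsf{S}}
\newcommand{\hop}{\mathsf{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}

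\begin{document}
\title[Normal forms around transversals]{Normal forms around transversals\\ in graded geometry and for higher Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove normal form theorems around transversals for $\Z$-graded $Q$-manifolds and for Lie $n$-groupoids, together with their shifted symplectic forms. This answers a question of Bischoff, Bursztyn, Lima and Meinrenken. In the graded setting we also treat Dirac structures, and we obtain a splitting theorem for symplectic $Q$-manifolds of every degree. For a Lie $n$-groupoid, the normal form always holds near the simplices lying over the transversal. It holds over an entire tubular neighborhood if the horn maps in dimensions $\ge 2$ are fiber bundles whose fibers have compact components. Counterexamples show that neither half of this hypothesis can be dropped.
\end{abstract}
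\maketitle

\section{Introduction}

The subject of this article is the structure of $Q$-manifolds and higher Lie groupoids near a submanifold transverse to their orbits. Continuing \cite{BLM}, Bischoff, Bursztyn, Lima and Meinrenken \cite{BBLM} obtained normal forms of this kind for $L_\infty$-algebroids, Courant algebroids and Lie bialgebroids. They raised the problem of finding a unifying result, in graded geometry or for higher stacks with shifted symplectic forms. We give such a result in both settings.

Let $\M$ be a $\Z$-graded manifold with a homological vector field $Q$. We call a $Q$-submanifold $\N$ a \emph{transversal} if $T_x\N\to T_x\M$ is a quasi-isomorphism at each zero $x$ of $Q$ in $\N$. A submanifold transverse to the anchor of an $L_\infty$-algebroid gives an example, but in general $\N$ may have normal directions of all degrees. Our results are as follows.
\begin{itemize}
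\item Near any transversal, a $Q$-manifold is isomorphic to its linear approximation (Theorem \ref{th:Q}). The isomorphism can be chosen to take a given shifted symplectic form, or a given $Q$-invariant Dirac structure transverse to $\N$, to an explicit gauge transform of its pullback from $\N$ (Theorems \ref{th:forms} and \ref{th:dirac}).
\item A symplectic $Q$-manifold of any degree $n$ is, near any zero of $Q$, the product of a factor whose tangent complex has zero differential and the shifted tangent bundle of a symplectic vector space of degree $n-1$. There is a corresponding model around symplectic transversals contained in the zero set of $Q$ (Theorem \ref{th:symp} and its corollaries). For $NQ$-manifolds, $n=1$ gives the Poisson normal forms of \cite{Wei,FM1}, and $n=2$ gives the Courant normal form of \cite{BBLM}, as a germ along the transversal.
\item A Lie $n$-groupoid $G$, $1\le n\le\infty$, is isomorphic to the pullback of its restriction $G_N$ to a transversal $N$, on a simplicial neighborhood of $G_N$. Shifted symplectic forms correspond up to an explicit gauge term. Under the hypothesis on horn maps stated in the abstract, the isomorphism is defined on all simplices over a tubular neighborhood of $N$ (Theorem \ref{th:groupoid}).
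\end{itemize}
That hypothesis is automatic for $n=1$, and one might hope to do without it for all $n$. This is impossible already for $n=2$. In general, the neighborhood of $G_N$ cannot even be chosen to satisfy the Kan condition (Examples \ref{ex:1} and \ref{ex:2}).

The method in both settings is to construct an Euler-like vector field together with a null-homotopy. On a $Q$-manifold this means $X=[Q,\sigma]$, and transversals are exactly the $Q$-submanifolds for which such a $\sigma$ exists. On a Lie $n$-groupoid the null-homotopy is a system of vector fields on the spaces of simplices, each of which moves a single vertex. It replaces the left- and right-invariant vector fields of a Lie groupoid.

Euler-like vector fields and their use in Dirac geometry come from \cite{BLM}. Their description by deformation spaces is due to Haj Saeedi Sadegh and Higson \cite{HH}, and was developed in \cite{BBLM}. For $\Z$-graded $Q$-manifolds, the closest earlier result known to us is the local theorem of Kotov, Laurent-Gengoux and Salnikov \cite{KLS}, which splits off the leaf through a zero of $Q$. Behrend, Liao and Xu \cite{BLX} describe the local structure of \'etale fibrations of derived manifolds. Formal analogues of our pointwise statements are the minimal model theorems of \cite{Kon,Kaj,Mer}. Normal forms around transversals for Lie groupoids and symplectic groupoids appear in \cite{BLM,FM2}. Cabrera and del Hoyo \cite{CdH} give a different normal form for simplicial manifolds, around the units, which linearizes all structure maps except $d_0$.

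Section \ref{sec:euler} adapts Euler-like vector fields to graded manifolds. Sections \ref{sec:Q}, \ref{sec:dirac} and \ref{sec:symp} treat $Q$-manifolds, their shifted forms and Dirac structures, and symplectic $Q$-manifolds. Section \ref{sec:groupoid} deals with higher groupoids. We do not discuss the equivariant statements of \cite{BBLM}, or Dirac structures in general Courant algebroids.

\section{Euler-like vector fields}\label{sec:euler}

\subsection{Conventions}
Manifolds are Hausdorff and second countable, and submanifolds are closed and embedded. Graded manifolds are those of \cite{Vy1}. Thus $\M$ has a body $M$ and a sheaf of functions $\cO$. In a chart, a function of given degree is a formal power series in the coordinates of nonzero degree, with coefficients depending smoothly on those of degree zero. We write $J$ for the ideal of functions vanishing on $M$, and $\X$, $\Omega$ for the sheaves of vector fields and forms. An \emph{$N$-manifold} has no coordinates of negative degree.

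Graded manifolds have finitely many coordinates. As an exception, up to and including Theorem \ref{th:Q} we also allow $N$-manifolds with finitely many coordinates in each degree, so as to cover all $L_\infty$-algebroids of \cite{BBLM}.

We use partitions of unity, the inverse function theorem, and the existence of a projection $\M\to M$, which is canonical for $N$-manifolds. The flow of a vector field of degree zero is defined wherever the flow of its body is defined \cite{SV}. Indeed, once the latter is known, the remaining Taylor coefficients successively solve linear differential equations. The degree of a form is its internal degree, while Koszul signs use the total degree. We put $\Lie_Y=[\iota_Y,\dd]$.

\subsection{Tubular neighborhood embeddings}
Let $i\colon\N\to\M$ be a submanifold, with body $N$ and vanishing ideal $I$. In an adapted chart $(x,y)$ it is given by $y=0$. The normal bundle $p\colon\nu(\M,\N)\to\N$ is a graded manifold whose fiberwise linear functions form the module $C=I/I^2$. Let $m_u$ be its scalar multiplications and $\E$ its Euler vector field. A vector field $Y$ tangent to $\N$ acts on $C$, and so has a linear approximation $\nu(Y)$ on the normal bundle.

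A vector field $X$ of degree zero is \emph{Euler-like} if its body is complete, $X(\cO)\subseteq I$, and $X(f)-f\in I^2$ for all $f\in I$.

\begin{proposition}\label{prop:euler}
An Euler-like vector field $X$ determines an isomorphism $\psi\colon\nu(\M,\N)\to\M|_U$ onto a neighborhood of $N$, equal to the identity on $\N$, with the following property. If $Y$ is tangent to $\N$ and $[X,Y]=0$, then $\nu(Y)\sim_\psi Y$. In particular, $\E\sim_\psi X$.
\end{proposition}
\begin{proof}
We follow \cite{HH} and \cite[\S2]{BBLM}. Each adapted chart gives a chart $(x,\tilde y,t)$, with $y=t\tilde y$, of a deformation space $\D(\M,\N)\to\R$. The transition maps $x'(x,t\tilde y)$, $t^{-1}y'(x,t\tilde y)$ are smooth since $y'\in I$. The zero fiber is $\nu(\M,\N)$, its complement is $\M\times\R^\times$, and the body is the usual deformation space $\D(M,N)$.

Write $X=\sum a^j\p_{x^j}+\sum (y^a+b^a)\p_{y^a}$, with $a^j\in I$ and $b^a\in I^2$. The vector field $\p_t+t^{-1}X$ on $\M\times\R^\times$ extends smoothly, as
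\[ W=\p_t+\sum t^{-1}a^j(x,t\tilde y)\,\p_{x^j}+\sum t^{-2}b^a(x,t\tilde y)\,\p_{\tilde y^a}. \]
By \cite[\S2.3]{BBLM}, the integral curves of its body through the zero fiber exist for all times. The flow of $W$ from $t=0$ to $t=1$ therefore defines $\psi$. Along $\tilde y=0$ we have $W=\p_t$, so $\psi$ is the identity on $\N$. If $Y$ is tangent to $\N$, then $Y\times 0$ extends to a vector field $\D(Y)$ whose restriction to the zero fiber is $\nu(Y)$. If also $[X,Y]=0$, then $[W,\D(Y)]$ vanishes for $t\ne0$, hence everywhere.
\end{proof}

For a form $\alpha$ on $\nu(\M,\N)$ with $i^*\alpha=0$, put $\Sop\alpha=\int_0^1 u^{-1}m_u^*\alpha\,\dd u$. The integrand is smooth because $m_0^*\alpha=0$. The operator $\Sop$ commutes with $\dd$ and with Lie derivatives along linear vector fields, and it preserves $I\Omega$. For every form $\alpha$,
\begin{equation}\label{eq:S}
\alpha-p^*i^*\alpha=\Sop\Lie_\E\alpha .
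\end{equation}
The same holds on any open subset stable under $m_u$ for $0\le u\le1$.

\section{The splitting theorem for $Q$-manifolds}\label{sec:Q}

\subsection{Transversals}
A \emph{$Q$-manifold} is a graded manifold $\M$ with a vector field $Q$ of degree one such that $Q^2=0$. At a point $x\in M$ where $Q$ vanishes, its linearization makes $T_x\M$ into a complex. On an $N$-manifold, $Q$ vanishes at every point of $M$.

\begin{definition}
Let $\N\subseteq\M$ be a submanifold to which $Q$ is tangent. It is a \emph{transversal} if $T_x\N\to T_x\M$ is a quasi-isomorphism at every $x\in N$ where $Q$ vanishes. An \emph{Euler-like homotopy} for $\N$ is a vector field $\sigma$ of degree $-1$ such that $\sigma(\cO)\subseteq I$ and $[Q,\sigma]$ is Euler-like.
\end{definition}

Transversality says that the fibers $C_x$ of the conormal module are acyclic at the zeros of $Q$.

\begin{example}\label{ex:Linfty}
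Let $\M=E[1]$ for an $L_\infty$-algebroid $E\to M$, and let $N\subseteq M$ be given locally by equations $y^a=0$ with independent differentials. Then $N$ is transverse to the anchor exactly when the differentials of the $Qy^a$ are independent along $N$. In this case the equations $y^a=Qy^a=0$ define a transversal $i^!\M=(i^!E)[1]$.
\end{example}

To accommodate further structure, we need some freedom in choosing $\sigma$. An \emph{anchored dg module} is a sheaf $\F$ of dg modules over $(\cO,Q)$, with an $\cO$-linear chain map $\an\colon\F\to(\X,[Q,\cdot\,])$. It is \emph{transverse} to $\N$ if the values of $\an(\F)$ span $T_x\M/T_x\N$ for all $x\in N$. When there are infinitely many coordinates, we only consider $\F=\X$.

\begin{lemma}\label{lem:sigma}
A $Q$-submanifold $\N$ admits an Euler-like homotopy if and only if it is a transversal. In that case, for any anchored dg module $\F$ transverse to $\N$, one can take $\sigma=\an(\varepsilon)$ with $\varepsilon$ a section of $I\F$.
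\end{lemma}
\begin{proof}
An Euler-like homotopy induces an $\cO_\N$-linear map $h\colon C\to C$ with $[Q,h]=1$. It contracts $C_x$ at each zero of $Q$, so $\N$ is a transversal.

Conversely, let $\N$ be a transversal. We first construct such an $h$. It suffices to find an $\cO_\N$-linear map $h'$ of degree $-1$ for which $T=[Q,h']$ is invertible. Indeed, $T$ is $\cO_\N$-linear and commutes with $Q$, so $h=h'T^{-1}$ will do.

Near a zero $x$ of $Q$, let $h'$ be any extension of a contraction of $C_x$. Near any other point $x\in N$, there is a function $f$ of degree $-1$ with $(Qf)(x)\ne0$, and we let $h'$ be multiplication by $f$. This gives local contractions $h_\alpha$. For a partition of unity $\rho_\alpha$ on $\N$,
\[ \Big[Q,\sum\rho_\alpha h_\alpha\Big]=1+\sum Q(\rho_\alpha)h_\alpha . \]
The right side is congruent to $1$ modulo $J$, hence invertible, and we obtain a global $h$. For an $N$-manifold with infinitely many coordinates, note instead that $C/JC$ is an exact complex of vector bundles over $N$. It has a smooth contraction, and any lift of this serves as $h'$.

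In an adapted chart, choose homogeneous sections $e_a$ of $\F$ with $\an(e_a)y^b=\delta_a^b$, and representatives $h^a\in I$ of $h(y^a)$. The anchor of $\sum h^ae_a$ maps $\cO$ into $I$ and induces $h$ on $C$. Patching by a partition of unity gives a section $\varepsilon$ of $I\F$ whose anchor $\sigma$ has the same two properties. Then $X=[Q,\sigma]$ maps $\cO$ into $I$ and induces the identity on $C$.

It remains to make the body of $X$ complete. This can be achieved by multiplying it by a cutoff function equal to $1$ near $N$ \cite[Remark 2.9]{BLM}. Lift that function to a function $\rho$ on $\M$ equal to $1$ near $N$, and replace $\varepsilon$ by $\rho\varepsilon$. The vector field $[Q,\rho\sigma]=\rho X+Q(\rho)\sigma$ has the same body as $\rho X$.
\end{proof}

\subsection{The splitting theorem}
Fix a projection $\N\to N$. It extends to a $Q$-morphism $\N\to T[1]N$. For a graded vector bundle $K\to N$, put
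\[ \N_K=\N\times_{T[1]N}T[1]K . \]
This is a vector bundle over $\N$ with fiber coordinates $y^a$ and $\theta^a=Qy^a$, where the $y^a$ form a local frame of $K^*$.

\begin{theorem}[Splitting theorem for $Q$-manifolds]\label{th:Q}
Let $\N\subseteq\M$ be a transversal. Every Euler-like homotopy $\sigma$ determines an isomorphism of $Q$-manifolds
\[ \psi\colon\big(\nu(\M,\N),\nu(Q)\big)\to(\M|_U,Q) \]
which is the identity on $\N$. If $Q$ vanishes at all points of $N$, then $\nu(\M,\N)$ is linearly isomorphic, as a $Q$-manifold, to $\N_K$ for a graded vector bundle $K\to N$.
\end{theorem}
\begin{proof}
Since $X=[Q,\sigma]$ commutes with $Q$, the first claim follows from Proposition \ref{prop:euler}. In the situation of the second claim, $C/JC$ is an exact complex of vector bundles over $N$. Let $K^*$ be a complement to its cocycles, and choose a $C^\infty(N)$-linear lift $\Gamma(K^*)\to C$. For a local frame $y^a$ of $K^*$, the elements $y^a,Qy^a$ form a frame of $C$, because they do so modulo $J$. This is the required isomorphism.
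\end{proof}

In Example \ref{ex:Linfty} we have $K=\nu(M,N)$ and $\N_K=(p^!i^!E)[1]$. We thus recover the theorem on $L_\infty$-algebroids in \cite[\S4]{BBLM}. From now on we write $Q$ for $\nu(Q)$.

\begin{corollary}\label{cor:local}
Near a zero $x$ of $Q$, there is an isomorphism $\M\cong\N\times T[1]K$, where $K$ is a graded vector space and $T_x\N$ has zero differential.
\end{corollary}
\begin{proof}
Choose homogeneous functions $y^a$, vanishing at $x$, whose differentials are a basis of a complement to the cocycles in $T_x^*\M$. The differentials of the $Qy^a$ are then a basis of the coboundaries. Near $x$, the equations $y^a=Qy^a=0$ therefore define a $Q$-submanifold $\N$, and $T_x\N$ has zero differential. The frame $y^a,Qy^a$ of $C$ shows that $\N$ is a transversal with normal bundle $\N\times T[1]K$.
\end{proof}

\section{Shifted symplectic forms and Dirac structures}\label{sec:dirac}

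\subsection{Shifted symplectic forms}
An \emph{$n$-shifted symplectic form} on $(\M,Q)$ is a series $\omega=\sum_{k\ge2}\omega_k$, where $\omega_k$ is a $k$-form of degree $n+2-k$, subject to two conditions (cf.\ \cite{PS}). First, $(\dd+\Lie_Q)\omega=0$. Second, $\omega_2$ induces a nondegenerate pairing on the cohomology of $T_x\M$ at every zero $x$ of $Q$. The gauge transformations add $(\dd+\Lie_Q)\gamma$, where $\gamma$ is again a series of forms of form degree at least two.

\begin{theorem}\label{th:forms}
Let $\N,\sigma,\psi$ be as in Theorem \ref{th:Q}. If $\omega$ is $n$-shifted symplectic, then so is $i^*\omega$, and
\[ \psi^*\omega=p^*i^*\omega+(\dd+\Lie_Q)\gamma,\qquad \gamma=\Sop\,\psi^*\Lie_\sigma\omega . \]
\end{theorem}
\begin{proof}
Nondegeneracy of $i^*\omega$ follows from the definition of a transversal. Since $\sigma$ vanishes along $\N$, we have $i^*\Lie_\sigma\omega=0$, so $\gamma$ is defined. The identity $\Lie_X=[\dd+\Lie_Q,\Lie_\sigma]$ gives $\Lie_X\omega=(\dd+\Lie_Q)\Lie_\sigma\omega$. Now apply \eqref{eq:S}.
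\end{proof}

\subsection{Dirac structures}
Fix $n\in\Z$, and grade $\T\M=\X\oplus\Omega^1$ so that $(Y,\beta)$ has degree $|Y|=|\beta|-n$. The pairing and Courant bracket are
\begin{align*}
\langle(Y,\beta),(Y',\beta')\rangle&=\iota_Y\beta'-(-1)^{(|Y|-1)(|Y'|-1)}\iota_{Y'}\beta,\\
[\![(Y,\beta),(Y',\beta')]\!]&=\big([Y,Y'],\ \Lie_Y\beta'-(-1)^{|Y||Y'|}\iota_{Y'}\dd\beta\big).
\end{align*}
A \emph{Dirac structure of degree $n$} is a subbundle $L=L^\perp$ closed under the bracket (cf.\ \cite{Vy2}). It is \emph{$Q$-invariant} if it is preserved by $\Lie_Q$. In that case it is an anchored dg module. A closed $2$-form $B$ of degree $n$ acts by $R_B(Y,\beta)=(Y,\beta+\iota_YB)$.

Let $\varphi\colon\M'\to\M$ be transverse to the anchor of $L$. The pairs $(Y',(Y,\beta))$ in $T\M'\oplus\varphi^*L$ with $T\varphi(Y')=Y$ form the kernel of a surjective bundle map. Send such a pair to $(Y',\varphi^*\beta)\in\T\M'$. This map is injective on fibers: if $Y'$ and $\varphi^*\beta$ vanish, then $\beta$ annihilates the range of $T\varphi$ and, by isotropy, the range of the anchor. The image $\varphi^!L$ is thus an isotropic subbundle of total rank $\dim\M'$, hence Lagrangian. The construction depends smoothly on parameters. It is compatible with composition, since one inclusion is clear and the ranks agree.

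\begin{theorem}[Normal form for Dirac structures]\label{th:dirac}
Let $L$ be a $Q$-invariant Dirac structure of degree $n$, and let $\N$ be a transversal to which $L$ is transverse. Then $IL$ has a section $(\sigma,\gamma)$ such that $\sigma$ is an Euler-like homotopy. For any such section, the $Q$-isomorphism $\psi$ of Theorem \ref{th:Q} satisfies
\[ \psi^!L=R_B(p^!i^!L),\qquad B=\dd\Lie_Q\Sop\,\psi^*\gamma . \]
\end{theorem}
\begin{proof}
The section exists by Lemma \ref{lem:sigma}. Applying $\Lie_Q$ gives a section $(X,\alpha)$ of $IL$, with $\alpha=\Lie_Q\gamma$. We can now argue as in \cite[\S5]{BLM}. Use $\psi$ to identify $\M|_U$ with the normal bundle, so that $X=\E$. For $0\le u\le1$ put $B_u=\int_u^1v^{-1}m_v^*\dd\alpha\,\dd v$, so that $B_0=B$. For $u>0$, the operators $\Phi_u=R_{B_u}\circ m_u^*$ satisfy
\[ \Phi_1=\mathrm{id},\qquad u\frac{\dd}{\dd u}\Phi_u=\Phi_u\circ[\![(\E,\alpha),\cdot\,]\!] . \]
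Let $s_j$ be a local frame of $L$, and $s'$ a section of $L$. Since $L$ is closed under the bracket, the functions $\langle\Phi_us_j,s'\rangle$ solve a homogeneous linear differential equation in $u$. It follows that $\Phi_u$ preserves $L$. That is,
\[ L=R_{B_u}(m_u^!L)\qquad(0<u\le1). \]
Each $m_u$, including $m_0=i\circ p$, is transverse to the anchor of $L$. The right side is therefore a smooth family of subbundles for $0\le u\le 1$, and the equality persists at $u=0$.
\end{proof}

\begin{example}
A Lie bialgebroid $(E,F)$ defines a $Q$-invariant Poisson bracket of degree $-1$ on $\M=E[1]$. Let $L$ be its graph, and let $\N=i^!\M$ as in Example \ref{ex:Linfty}. At a point of $N$, the Hamiltonian vector fields of $y^a$ and $Qy^a$ are, up to sign, $\an_F^*\dd y^a$ and $\an_F\an_E^*\dd y^a$. Hence Theorem \ref{th:dirac} applies exactly when $N$ is transverse to $\pi^\sharp=\an_F\an_E^*$. This is the hypothesis of \cite[\S7]{BBLM}. Here $\gamma$ is an ordinary $1$-form on $M$, and $\dd\Sop\psi^*\gamma$ is, up to sign, the gauge $2$-form appearing there.
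\end{example}

\section{The splitting theorem for symplectic $Q$-manifolds}\label{sec:symp}

A \emph{symplectic $Q$-manifold of degree $n$} carries a nondegenerate $2$-form $\omega$ of degree $n$ with $\dd\omega=\Lie_Q\omega=0$. In this case the gauge term can be replaced by a linear algebraic datum along $N$.

\subsection{The Moser method}
\begin{lemma}\label{lem:moser}
Let $\N$ be a transversal, and let $\omega_0,\omega_1$ be closed $Q$-invariant $2$-forms of degree $n$ with $i^*\omega_0=i^*\omega_1$. Suppose that $\omega_s=(1-s)\omega_0+s\omega_1$ is nondegenerate at all points of $N$, for $0\le s\le1$. Then some $Q$-isomorphism $\varphi$ between neighborhoods of $N$ is the identity on $\N$ and satisfies $\varphi^*\omega_1=\omega_0$.
\end{lemma}
\begin{proof}
By Theorem \ref{th:Q} we may work on the normal bundle, where $[Q,\E]=0$. By \eqref{eq:S}, $\omega_1-\omega_0=\dd\beta$ with $\beta=\Sop\iota_\E(\omega_1-\omega_0)$. This form lies in $I\Omega^1$ and is $Q$-invariant. Define $Y_s$ near $N$ by $\iota_{Y_s}\omega_s=-\beta$. Then $Y_s$ has degree zero, vanishes along $\N$, and commutes with $Q$. Its flow $\varphi_s$ exists near $N$ for $0\le s\le1$, and $\varphi_s^*\omega_s$ is independent of $s$.
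\end{proof}

\subsection{The splitting theorem}
Let $K\to N$ be a graded vector bundle with a nondegenerate, fiberwise constant $2$-form $b$ of degree $n-1$. A connection on $K$ extends $b$ to a $2$-form $b^\nabla$ on the total space which annihilates horizontal vectors. The \emph{coupling form} $\tau=\frac12\dd\iota_\E b^\nabla$ is closed, and its value at a point of the zero section is $b$. We also write $\tau$ for its pullback to $\N_K$.

\begin{theorem}[Splitting theorem for symplectic $Q$-manifolds]\label{th:symp}
Let $(\M,Q,\omega)$ be symplectic of degree $n\in\Z$. Let $\N$ be a transversal such that $\omega_\N=i^*\omega$ is nondegenerate and $Q$ vanishes at all points of $N$. Then the bundle $K$ of Theorem \ref{th:Q} carries a form $b$ as above such that, for any connection, there is an isomorphism of symplectic $Q$-manifolds
\[ (\M,\omega)\cong\big(\N_K,\ p^*\omega_\N+\Lie_Q\tau\big) \]
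between neighborhoods of $N$, equal to the identity on $\N$.
\end{theorem}
\begin{proof}
Let $\F$ be the sheaf of vector fields $Y$ with $i^*\iota_Y\omega=0$. It is an anchored dg module. Its values at $x\in N$ form the symplectic orthogonal of $T_x\N$, so it is transverse to $\N$. Choose $\sigma$ in $I\F$ by Lemma \ref{lem:sigma}, and identify $\M|_U$ with $\N_K$. Then $\E=[Q,\sigma]$ is a section of $I\F$, so the range of its linearization at $x$ is orthogonal to $T_x\N$. This range is the tangent space to the fiber of $p$. The value of $\omega$ at $x$ therefore decomposes as
\[ \omega_x=(\omega_\N)_x+\omega^{yy}+\omega^{y\theta}+\omega^{\theta\theta}, \]
where the last three terms involve $\dd y\,\dd y$, $\dd y\,\dd\theta$ and $\dd\theta\,\dd\theta$ respectively. Since $Q$ vanishes at $x$, this decomposition does not depend on the frame of $K^*$, and $\Lie_Q$ acts on values of forms at $x$. It raises the number of $\dd\theta$'s by one, so it annihilates each of the three terms.

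On the fiber $T[1]K_x$, put $\sigma_0=\sum y^a\p_{\theta^a}$. Then $[\Lie_Q,\Lie_{\sigma_0}]$ is multiplication by $2$ on constant $2$-forms, and $\Lie_{\sigma_0}$ lowers the number of $\dd\theta$'s by one. Hence
\[ \omega^{yy}=0,\qquad \omega^{y\theta}=\Lie_Qb_x,\quad\text{where } b_x=\tfrac12\Lie_{\sigma_0}\omega^{y\theta}. \]
The forms $b_x$ depend smoothly on $x$. As $\omega^{yy}=0$, nondegeneracy of $\omega_x$ implies that of $\omega^{y\theta}$, and therefore that of $b_x$.

The form $\omega_0=p^*\omega_\N+\Lie_Q\tau$ is closed and $Q$-invariant, and $i^*\omega_0=\omega_\N$. At $x$, the linear path from $\omega_0$ to $\omega$ is $(\omega_\N)_x+\omega^{y\theta}+s\,\omega^{\theta\theta}$. This is block triangular, hence nondegenerate for all $s$. Lemma \ref{lem:moser} completes the proof.
\end{proof}

\begin{corollary}[Local splitting]
Near any zero $x$ of $Q$, a symplectic $Q$-manifold of degree $n$ is isomorphic to a product $(\N,\omega_\N)\times(T[1]K,\Lie_Qb)$. Here $T_x\N$ has zero differential, and $(K,b)$ is a symplectic graded vector space of degree $n-1$.
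\end{corollary}
\begin{proof}
Take $\N$ and $K$ from Corollary \ref{cor:local}. Then $T_x\N$ maps isomorphically to the cohomology of $T_x\M$, on which $\omega_x$ is nondegenerate. Thus $\N$ is symplectic near $x$. Repeat the preceding proof at the single point $x$, with $\tau$ the constant form $b_x$. The linear path is nondegenerate at $x$, hence nearby, and Lemma \ref{lem:moser} applies after shrinking $M$.
\end{proof}

\subsection{Symplectic $NQ$-manifolds}
For $N$-manifolds of degree $n\ge2$, a submanifold of the body determines the entire model.

\begin{corollary}\label{cor:NQ}
Let $\M$ be a symplectic $NQ$-manifold of degree $n\ge2$, and let $N\subseteq M$ be transverse to the anchor, with normal bundle $V$. Then $i^!\M$ is coisotropic, and its reduction $\N$ is a symplectic $NQ$-manifold with body $N$. Near $N$, $\M$ is isomorphic to the model of Theorem \ref{th:symp} with $K=V\oplus V^*[n-1]$ and $b$ the canonical pairing. In particular, the germ of $\M$ along $N$ is determined by $\N$ and $V$.
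\end{corollary}
\begin{proof}
Let $y^a$ be local defining functions of $N$. The Poisson bracket has degree $-n$, so $\{y^a,y^b\}=\{y^a,Qy^b\}=0$. Applying $Q$ gives $\{Qy^a,Qy^b\}=0$. Hence $i^!\M$ is coisotropic.

The functions of degree $n-1$ are the sections of a vector bundle over $M$. Its restriction to $N$ maps to $V$ by sending $\chi$ to the normal vector $f\mapsto\{\chi,Qf\}|_N$, where $f|_N=0$. This is a bundle map for degree reasons. It is onto by transversality and nondegeneracy of $\omega$. Choose a complement to its kernel, extend it to a subbundle near $N$, and let $\chi_a$ be a local frame.

The ideal generated by $y^a,Qy^a,\chi_a,Q\chi_a$ is $Q$-invariant and independent of the frames. Along $N$, the brackets $\{y^a,\chi_b\}$ and $\{Qy^a,Q\chi_b\}$ vanish for degree reasons, while $\{Qy^a,\chi_b\}=\pm\{y^a,Q\chi_b\}$ is an invertible matrix. The matrix of all brackets among the generators is thus invertible along $N$. So the ideal defines a symplectic transversal $\N$ with body $N$, and $K^*$ has the frame $y^a,\chi_a$. Apply Theorem \ref{th:symp}. By degrees, $b$ pairs the two summands of $K$ with each other, which identifies $K$ with $V\oplus V^*[n-1]$.

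Finally we identify $\N$ with the reduction. Locally on $N$ we may use a trivial connection, so that the model is a product. In it $i^!\M$ is given by $y=\theta=0$. The Hamiltonian vector fields of these constraints are the derivatives in $Q\chi$ and $\chi$. Therefore restriction to $\N$ is an isomorphism from the invariant functions on $i^!\M$ onto $\cO_\N$, preserving $Q$ and the bracket.
\end{proof}

\begin{remark}
For $n=2$, $\M$ corresponds to a Courant algebroid $\mathbb{A}$ \cite{Roy}, and $\N$ corresponds to $i^!\mathbb{A}=\an^{-1}(TN)/\an^{-1}(TN)^\perp$. Since $\mathbb{A}$ and $p^!i^!\mathbb{A}$ have the same $\N$ and $V$, they are isomorphic near $N$, as in \cite[\S5]{BBLM}. For $n=1$, $\M$ corresponds to a Poisson manifold, and $i^!\M$ is symplectic exactly when $N$ is cosymplectic. Then $K=V$ is the symplectic normal bundle, and Theorem \ref{th:symp} gives the model of \cite{FM1}.
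\end{remark}

\section{The splitting theorem for higher Lie groupoids}\label{sec:groupoid}

\subsection{Basic definitions}
Our reference is \cite{CZ}, with all manifolds finite-dimensional. A \emph{Lie $n$-groupoid}, $1\le n\le\infty$, is a simplicial manifold $G$ whose horn maps $G_k\to\operatorname{Hom}(\Lambda^k_j,G)$ are surjective submersions for $k\ge1$ and diffeomorphisms for $k>n$. A monotone map $\mu\colon[l]\to[k]$ induces $\mu^*\colon G_k\to G_l$. Put $M=G_0$, and let $v_0,\dots,v_k\colon G_k\to M$ be the vertex maps. The \emph{anchor} is the map $\an=Td_0\colon A\to TM$, where $A=s_0^*\ker Td_1$.

The complex of forms on $G$ has differential $D=\delta+(-1)^k\dd$ on $\Omega(G_k)$, with $\delta=\sum(-1)^jd_j^*$. A form is \emph{normalized} if all $s_j^*$ annihilate it. An \emph{$m$-shifted $2$-form} is a sum $\omega=\sum_{k=0}^m\omega_k$ of normalized forms $\omega_k\in\Omega^{m+2-k}(G_k)$. For $x\in M$, the tangent spaces at the degenerate simplices over $x$ form a simplicial vector space $T_xG$. A closed $\omega$ induces a pairing on its homology, naturally with respect to simplicial maps. If this pairing is nondegenerate for all $x$, then $\omega$ is \emph{$m$-shifted symplectic}.

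Let $N\subseteq M$ be transverse to the anchor, with normal bundle $p\colon V\to N$. Let $i\colon G_N\to G$ be the inclusion of the simplices with all vertices in $N$, and define $G_U$ likewise for open $U\subseteq M$. The \emph{linear approximation} of $G$ is
\[ \nu(G)_k=(G_N)_k\times_{N^{k+1}}V^{k+1}. \]
It is a simplicial vector bundle $p\colon\nu(G)\to G_N$. If $V=N\times\R^r$, it is the product of $G_N$ and the pair groupoid of $\R^r$.

\subsection{Statement of the normal form theorem}
\begin{theorem}[Splitting theorem for Lie $n$-groupoids]\label{th:groupoid}
Let $G$ be a Lie $n$-groupoid and $N\subseteq M$ a submanifold transverse to the anchor. Then $G_N$ is a Lie $n$-groupoid. There are a tubular neighborhood embedding $\psi_0\colon V\to U\subseteq M$, open simplicial neighborhoods $\V\subseteq\nu(G)$ and $\U\subseteq G_U$ of $G_N$, and an isomorphism of simplicial manifolds $\psi\colon\V\to\U$, with the following properties.
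\begin{enumerate}
\item[(a)] We have $\V_0=V$, and each $\V_k$ is fiberwise star-shaped. The map $\psi$ extends $\psi_0$ and is the identity on $G_N$.
\item[(b)] If $\omega$ is an $m$-shifted symplectic form on $G$, then $i^*\omega$ is $m$-shifted symplectic and
\[ \psi^*\omega=p^*i^*\omega+D\eta, \]
where $\eta$ is the $(m-1)$-shifted $2$-form \eqref{eq:eta}.
\item[(c)] Suppose that the horn maps with $k\ge2$ are locally trivial fiber bundles whose fibers have compact connected components. Then $\V=\nu(G)$ and $\U=G_U$.
\end{enumerate}
\end{theorem}
The hypothesis of (c) holds if these horn maps are proper, or are coverings. In particular it holds for all Lie groupoids. The proof occupies the next two subsections.

\subsection{Vertex fields}
\begin{definition}
A \emph{system of vertex fields} on $G$ is a family of vector fields $\xi_{k,j}\in\X(G_k)$, $0\le j\le k$, such that for every monotone $\mu\colon[l]\to[k]$,
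\begin{equation}\label{eq:vertex}
\xi_{k,j}\ \sim_{\mu^*}\sum_{r\in\mu^{-1}(j)}\xi_{l,r}.
\end{equation}
\end{definition}
Thus $\xi_{k,j}$ moves the $j$-th vertex along $\xi_{0,0}$ and fixes the opposite face. The sums $X_k=\sum_j\xi_{k,j}$ form a simplicial vector field. Systems of vertex fields form a $C^\infty(M)$-module, with $f$ acting on $\xi_{k,j}$ as multiplication by $v_j^*f$.

\begin{proposition}\label{prop:vertex}
For every $\sigma\in\Gamma(A)$ there is a system of vertex fields with $\xi_{0,0}=\an(\sigma)$.
\end{proposition}

We deduce this from a lemma on simplicial vector bundles $P\to G$. Call a tuple of vectors $q_j\in(P_{k-1})_{d_jx}$, $0\le j\le k$, a \emph{boundary over} $x\in G_k$ if $d_jq_r=d_{r-1}q_j$ for $j<r$. For $k=1$ there is no condition.

\begin{lemma}\label{lem:section}
Suppose that every boundary over every $x\in G_k$, $k\ge1$, is the tuple of faces of a vector in $(P_k)_x$. Then every smooth section $e_0$ of $P_0$ extends to a smooth simplicial section of $P$.
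\end{lemma}
\begin{proof}
Assume that compatible sections $e_0,\dots,e_{k-1}$ have been found. We first construct a section $e'$ of $P_k$ with $e's_j=s_je_{k-1}$ for all $j$. Realize $P_k$ as a summand of a trivial bundle, and regard $g_j=s_je_{k-1}$ as vector-valued functions on $G_{k-1}$. They satisfy $g_js_r=g_rs_{j-1}$ for $r<j$. Define functions on $G_k$ by
\[ F_{-1}=0,\qquad F_j=F_{j-1}+(g_j-F_{j-1}s_j)\,d_{j+1}\quad(0\le j<k). \]
Then $F_js_r=g_r$ for $r\le j$. For $r=j$ this follows from $d_{j+1}s_j=\mathrm{id}$. For $r<j$ it follows by induction, from $d_{j+1}s_r=s_rd_j$ and $s_js_r=s_rs_{j-1}$. Let $e'$ be the projection of $F_{k-1}$ to $P_k$.

Next consider the bundle map $\p=(d_j)_j\colon P_k\to\bigoplus_jd_j^*P_{k-1}$. Its image is the set of boundaries, which is also the kernel of a bundle map. By semicontinuity of rank, it is a subbundle. So $\p$ has a linear right inverse $\rho$ on its image. The section $q=(e_{k-1}d_j-d_je')_j$ takes values in the boundaries, and it vanishes on degenerate simplices by the inductive hypothesis. Hence $e_k=e'+\rho(q)$ commutes with faces and degeneracies.
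\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
For $x\in G_k$, let $(P_k)_x$ be the vector space of simplicial maps $H\colon\Delta^k\times\Delta^1\to TG$ that lift $x\circ\mathrm{pr}_1$ and are zero on $\Delta^k\times\{0\}$. Such a map is given by its values $H_j\in T_{s_jx}G_{k+1}$, $0\le j\le k$, on the top simplices of the prism. These are subject to
\[ Td_{j+1}H_j=Td_{j+1}H_{j+1}\quad(j<k),\qquad Td_{k+1}H_k=0 . \]
This system is triangular and the face maps are submersions. Hence $P$ is a smooth simplicial vector bundle over $G$, with $P_0=A$.

Since the horn maps are submersions, $TG\to G$ is a Kan fibration of simplicial sets. It therefore has the lifting property for the anodyne inclusion
\[ (\p\Delta^k\times\Delta^1)\cup(\Delta^k\times\{0\})\subseteq\Delta^k\times\Delta^1 \]
\cite[I.4]{GJ}. This is the hypothesis of Lemma \ref{lem:section}, so $\sigma$ extends to a simplicial section $e$ of $P$.

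For $0\le j\le k+1$, let $\alpha_j\colon[k]\to[1]$ take the value $1$ exactly on the elements $\ge j$. Put $Y_{k,j}(x)=e_k(x)(\mathrm{id},\alpha_j)\in T_xG_k$. Then $Y_{k,k+1}=0$ and $Y_{0,0}=\an(\sigma)$. Moreover $Y_{k,j}\sim_{\mu^*}Y_{l,j'}$, where $\alpha_j\mu=\alpha_{j'}$. The differences $\xi_{k,j}=Y_{k,j}-Y_{k,j+1}$ thus satisfy \eqref{eq:vertex}.
\end{proof}

Vertex fields also give a Cartan formula. Define
\[ \hop\colon\Omega(G_{k+1})\to\Omega(G_k),\qquad \hop=\sum_{j=0}^k(-1)^j\hop_j,\qquad \hop_j=s_j^*\Lie_{\xi_{k+1,j+1}} . \]

\begin{lemma}\label{lem:cartan}
The operator $\hop$ preserves normalized forms, and $D\hop+\hop D=\Lie_{X_k}$ on $\Omega(G_k)$.
\end{lemma}
\begin{proof}
By \eqref{eq:vertex} and the simplicial identities, on $\Omega(G_k)$ we have
\[ \hop_jd_r^*=\begin{cases} d_r^*\hop_{j-1}& r<j,\\ \Lie_{\xi_{k,j}}& r=j,\\ 0& r=j+1,\\ d_{r-1}^*\hop_j& r>j+1.\end{cases} \]
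The alternating sum gives $\hop\delta+\delta\hop=\Lie_{X_k}$. Since $\hop$ commutes with $\dd$ and lowers $k$ by one, it anticommutes with $(-1)^k\dd$.

Let $\alpha\in\Omega(G_{k+1})$ be normalized. If a vector field $Y$ on $G_{k+1}$ is tangent to the image of $s_r$, then $s_r^*\Lie_Y\alpha=0$. By \eqref{eq:vertex}, $\xi_{k+1,j+1}$ is tangent to the image of $s_r$ for $r\neq j,j+1$. Now $s_js_r=s_rs_{j-1}$ for $r<j$, and $s_js_r=s_{r+1}s_j$ for $r>j$. Hence $s_r^*\hop_j\alpha=0$ for $r\ne j$. For $r=j$, write
\[ \xi_{k+1,j+1}=(\xi_{k+1,j+1}+\xi_{k+1,j+2})-\xi_{k+1,j+2}. \]
The two terms are tangent to the images of $s_{j+1}$ and $s_j$ respectively. Since $s_js_j=s_{j+1}s_j$, we get $s_j^*\hop_j\alpha=0$ as well.
\end{proof}

\subsection{Proof of the normal form theorem}
By Proposition \ref{prop:vertex}, the vertices of any simplex can be moved independently in the directions of the anchor. Hence the vertex map $G_k\to M^{k+1}$ is transverse to $N^{k+1}$. So $(G_N)_k$ is a submanifold, with normal bundle $\nu(G)_k$. For $k\ge2$ a horn contains all vertices, and the horn maps of $G_N$ are base changes of those of $G$. For $k=1$, a tangent vector to $N$ at one vertex lifts to $G_1$, and a vertex field corrects the lift so that it is also tangent to $N$ at the other vertex. Surjectivity follows from the degeneracies. Thus $G_N$ is a Lie $n$-groupoid.

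\subsubsection*{Proof of (a)}
By \cite[Lemma 3.9]{BLM}, $A$ has a section $\sigma$ vanishing on $N$ such that $\an(\sigma)$ is Euler-like. Let $\psi_0\colon V\to U$ be the associated tubular neighborhood embedding. Realizing $A$ as a summand of a trivial bundle, write $\sigma=\sum_af_a\sigma_a$ as a finite sum with $f_a|_N=0$. Choose vertex fields $\xi^a_{k,j}$ for each $\sigma_a$. The functions
\[ c_a(t,w)=t^{-1}f_a(\psi_0(tw)) \]
are smooth on $\R\times V$. The curve $t\mapsto\psi_0(tw)$ is an integral curve of the time-dependent vector field $\sum_ac_a(t,w)\,\an(\sigma_a)$. For $w=(w_0,\dots,w_k)\in V^{k+1}$, consider the time-dependent vector field
\[ Z^w_t=\sum_{a,j}c_a(t,w_j)\,\xi^a_{k,j} \]
on $G_k$. By \eqref{eq:vertex}, $Z^w\sim_{\mu^*}Z^{w\circ\mu}$. In particular, if an integral curve $x(t)$ of $Z^w$ has vertices $\psi_0(tw_j)$ at one time, then it does so at all times.

Let $\V_k$ be the set of $(x,w)\in\nu(G)_k$ for which the integral curve with $x(0)=x$ exists on $[0,1]$. Put $\psi(x,w)=x(1)$. Let $\U_k$ be the set of $y\in(G_U)_k$ for which the integral curve of $Z^w$ with $x(1)=y$ exists on $[0,1]$, where $w_j=\psi_0^{-1}(v_jy)$. Both sets are open, and $\psi$ is a diffeomorphism between them, with inverse $y\mapsto(x(0),w)$. The relation $Z^w\sim_{\mu^*}Z^{w\circ\mu}$ shows that $\V$, $\U$ and $\psi$ are simplicial.

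If all $w_j$ are zero then $Z^w=0$, so $\psi$ is the identity on $G_N$. Finally, $c_a(t,uw)=u\,c_a(ut,w)$. It follows that $\V_k$ is star-shaped, and that
\begin{equation}\label{eq:scale}
\psi(x,uw)=x(u)\qquad(0\le u\le1).
\end{equation}

\subsubsection*{Proof of (b)}
For $x\in N$, the quotient $T_xG/T_xG_N$ is the simplicial vector space $k\mapsto V_x^{k+1}$, which is acyclic. Hence $i^*\omega$ is nondegenerate.

The vertex fields $\xi_{k,j}=\sum_a(v_j^*f_a)\,\xi^a_{k,j}$ vanish along $G_N$, so their operator $\hop$ satisfies $i^*\hop\omega=0$. The curve in \eqref{eq:scale} solves $u\,\dot x(u)=X_k(x(u))$, so $\E\sim_\psi X_k$. Put
\begin{equation}\label{eq:eta}
\eta=\Sop\,\psi^*\hop\omega=\int_0^1\frac1u\,m_u^*\psi^*\hop\omega\ \dd u .
\end{equation}
The maps $m_u$ are simplicial, so $\Sop$ commutes with $D$ and preserves normalized forms. As $\hop$ preserves the form degree, $\eta$ is an $(m-1)$-shifted $2$-form. By \eqref{eq:S} and Lemma \ref{lem:cartan},
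\[ \psi^*\omega-p^*i^*\omega=\Sop\psi^*(D\hop\omega)=D\eta . \]

\subsubsection*{Proof of (c)}
Consider a fiber bundle whose fibers have compact components, and a time-dependent vector field on its total space. If the projection of an integral curve converges as $t\to T$, then the curve extends past $T$. Indeed, in a local trivialization it stays in one component of the fiber, hence in a compact set.

Now let $Z$ be any combination of the $\xi^a_{k,j}$ with coefficients depending smoothly on $t$. By \eqref{eq:vertex}, it is related to such a combination on each face. We claim:
\begin{quote}
$(*)$ The integral curve of $Z$ through a simplex exists on an interval if the integral curves through its edges $(j,j+1)$ do.
\end{quote}
Apply the preceding observation to the horn $\Lambda^2_1$ of the triangles $(j,j+1,r)$. By induction on $r-j$, the curves through all edges $(j,r)$ exist. Then apply it to horns of higher faces, by induction on their dimension. This proves $(*)$.

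It remains to show that an integral curve of $Z^w$ with vertices $\psi_0(tw_j)$ exists on all of $[0,1]$. By $(*)$ we may assume $k=1$. Let $t_0\in[0,1]$, and let $x$ be any edge with vertices $\psi_0(t_0w_0)$, $\psi_0(t_0w_1)$. Consider the degenerate $3$-simplex $\mu^*x$, where $\mu=(0,0,1,1)$. Starting at time $t_0$, let it flow along
\[ \sum_a\big(c_a(t,w_0)\,\xi^a_{3,0}+c_a(t,w_1)\,\xi^a_{3,3}\big). \]
Its edge $(1,2)$ stays equal to $x$. Its edges $(0,1)$ and $(2,3)$ start at the degenerate edges $s_0\psi_0(t_0w_j)$, and follow vector fields that do not depend on $x$. These initial conditions range over a compact set. So the two curves exist for $|t-t_0|\le\epsilon$, with $\epsilon>0$ independent of $t_0$ and $x$. By $(*)$, the same holds for the $3$-simplex. Its edge $(0,3)$ is the integral curve of $Z^w$ through $x$. Since $\epsilon$ is uniform, that curve exists on $[0,1]$. \qed

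\subsection{Counterexamples}
In both examples $M=\R$, the anchor is surjective, and $N=\{0\}$. The first has horn maps with finite fibers that are not locally trivial.

\begin{example}\label{ex:1}
Let $Y_0=\R^2$. For $j\in\Z\setminus\{0\}$, let $Y_j$ be the disjoint union of $\R^2\setminus\{0\}$ and the open disc of radius $1/|j|$ about $0$. Let $G_1=\bigsqcup_jY_j$, with vertex map given by the evident surjective local diffeomorphisms $Y_j\to\R^2$. Say that edges in $Y_j$ have \emph{label} $j$, and take the diagonal of $Y_0$ as the degenerate edges. A $k$-simplex consists of $k+1$ vertices and an edge for each pair $a<b$, with labels satisfying $j_{ab}+j_{bc}=j_{ac}$.

The horn maps for $k=2$ are surjective local diffeomorphisms whose fibers have one or two points. Those for $k\ge3$ are diffeomorphisms. So $G$ is a Lie $2$-groupoid. Each $T_xG$ is acyclic, so the zero form is $m$-shifted symplectic for every $m$. Here $G_N$ is the nerve of $\Z$, and $\nu(G)$ is its product with the pair groupoid of $\R$.

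Let $\psi\colon\V\to\U$ be any isomorphism between open simplicial neighborhoods of $G_N$ that is the identity on $G_N$. Suppose that they satisfy the Kan condition. Then $\V$ is the nerve of an open subgroupoid containing $\{(0,0)\}\times\Z$. It therefore contains $B\times B\times\Z$ for some open interval $B\ni0$. By connectedness, $\psi$ maps $B\times B\times\{j\}$ into the disc of $Y_j$. Hence $\psi_0(B)\times\psi_0(B)$ lies in the disc of radius $1/|j|$ for every $j\ne0$, which is absurd. Thus the neighborhoods in Theorem \ref{th:groupoid} cannot be chosen to be Lie $2$-groupoids, and in particular the conclusion of (c) fails.
\end{example}

The second example has locally trivial horn maps with noncompact connected fibers.

\begin{example}\label{ex:2}
Let $W\subset\R^3$ be the Whitehead manifold \cite{Wh}, a contractible open subset not homeomorphic to $\R^3$. By Stallings' theorem \cite{St}, $W\times\R^2$ is diffeomorphic to $\R^5$. Put
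\[ F=(\R^2\times\R^3)\setminus\big(\{0\}\times(\R^3\setminus W)\big), \]
with its projection to $\R^2$. Let $G'$ have vertices $\R$ and edges $F$, with degenerate edges $((u,u),w_0)$ for a fixed $w_0\in W$. Its higher simplices are arbitrary compatible collections of edges. Let $G$ be the product of $G'$ and the simplicial vector space corresponding, under Dold--Kan, to $\R^2$ in degree $2$. This is a Lie $2$-groupoid with $G_1=F$.

The horn maps for $k=2$ are base changes of the submersion $F\times\R^2\to\R^2$, all of whose fibers are diffeomorphic to $\R^5$. Meigniez \cite{Mei} proved that a surjective submersion whose fibers are diffeomorphic to a Euclidean space is locally trivial. So these horn maps are fiber bundles. In $\nu(G)$, the edges between any two vertices form a copy of $W$. In $G$, the edges between two distinct vertices form a copy of $\R^3$. Hence $G_U$ is not isomorphic to $\nu(G)$ for any neighborhood $U$ of $N$.
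\end{example}

\begin{thebibliography}{99}
\bibitem{BLX} K.~Behrend, H.-Y.~Liao, and P.~Xu, \emph{On the structure of \'etale fibrations of $L_\infty$-bundles}, arXiv:2307.08179.
\bibitem{BBLM} F.~Bischoff, H.~Bursztyn, H.~Lima, and E.~Meinrenken, \emph{Deformation spaces and normal forms around transversals}, Compos. Math. \textbf{156} (2020), 697--732; arXiv:1807.11153.
\bibitem{BLM} H.~Bursztyn, H.~Lima, and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.
\bibitem{CdH} A.~Cabrera and M.~del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.
\bibitem{CZ} M.~Cueca and C.~Zhu, \emph{Shifted symplectic higher Lie groupoids and classifying spaces}, Adv. Math. \textbf{413} (2023); arXiv:2112.01417.
\bibitem{FM1} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson transversals}, Pacific J. Math. \textbf{287} (2017), 371--391.
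\bibitem{FM2} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{Normal forms for Poisson maps and symplectic groupoids around Poisson transversals}, Lett. Math. Phys. \textbf{108} (2018), 711--735.
\bibitem{GJ} P.~Goerss and J.~Jardine, \emph{Simplicial homotopy theory}, Birkh\"auser, 1999.
\bibitem{HH} A.~R.~Haj Saeedi Sadegh and N.~Higson, \emph{Euler-like vector fields, deformation spaces and manifolds with filtered structure}, Doc. Math. \textbf{23} (2018), 293--325.
\bibitem{Kaj} H.~Kajiura, \emph{Noncommutative homotopy algebras associated with open strings}, Rev. Math. Phys. \textbf{19} (2007), 1--99.
\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.
\bibitem{KLS} A.~Kotov, C.~Laurent-Gengoux, and V.~Salnikov, \emph{Normal forms of $\Z$-graded $Q$-manifolds}, arXiv:2212.05579.
\bibitem{Mei} G.~Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. \textbf{354} (2002), 3771--3787.
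\bibitem{Mer} S.~Merkulov, \emph{Wheeled pro(p)file of Batalin--Vilkovisky formalism}, arXiv:0804.2481.
\bibitem{PS} B.~Pym and P.~Safronov, \emph{Shifted symplectic Lie algebroids}, Int. Math. Res. Not. (2020); arXiv:1612.09446.
\bibitem{Roy} D.~Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. \textbf{315} (2002), 169--185.
\bibitem{SV} R.~\v{S}molka and J.~Vysok\'y, \emph{Flows on graded manifolds}, arXiv:2605.22910.
\bibitem{St} J.~Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.
\bibitem{Vy1} J.~Vysok\'y, \emph{Global theory of graded manifolds}, Rev. Math. Phys. \textbf{34} (2022).
\bibitem{Vy2} J.~Vysok\'y, \emph{Graded generalized geometry}, arXiv:2203.09533.
\bibitem{Wei} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.
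\bibitem{Wh} J.~H.~C.~Whitehead, \emph{A certain open manifold whose group is unity}, Quart. J. Math. \textbf{6} (1935), 268--279.
\end{thebibliography}

\end{document}
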